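\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of one-dimensional symmetry]{A short proof of one-dimensional symmetry for stable solutions of nonlinear nonlocal equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fazly and Sire proved that bounded stable solutions of a class of nonlinear nonlocal equations in the plane are one-dimensional. We give a short proof of their theorem, based on one algebraic identity applied to two solutions of the linearized equation. It needs no stability inequality, Poincar\'e inequality, Harnack inequality or decomposition of the domain of integration. The same proof lowers the required decay rate of the kernel from $\theta>\beta+1$ to $\theta>2$ and covers sums of operators.
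\end{abstract}

\maketitle

\section{Introduction}

This article concerns critical points of the energy
\[
\frac12\iint_{\RR^4\setminus(\RR^2\setminus\Omega)^2}\Phi[u(x)-u(y)]K(x-y)\,dx\,dy-\int_\Omega F(u)\,dx,
\qquad \Omega\subset\RR^2,
\]
that is, solutions of
\begin{equation}\label{main}
T_\Phi[u](x):=\lim_{\rho\to0}\int_{|x-y|>\rho}\Phi'[u(x)-u(y)]K(x-y)\,dy=f(u(x))\quad\text{in }\RR^2 .
\end{equation}
Here $f=F'\in C^1(\RR)$, the kernel $K\ge0$ is measurable and even, and $\Phi$ is even and twice differentiable. For some $\beta\ge2$ we assume
\begin{equation}\label{Phi}
0<\Phi''(t)\le Ct^{\beta-2}\quad\text{for }t>0 .
\end{equation}
The choices $\Phi(t)=t^2/2$, $|t|^p/p$ with $p\ge2$, and $\sqrt{1+t^2}-1$ give linear operators, operators of fractional $p$-Laplacian type, and operators of minimal graph type.

Let $0<\alpha<\beta$, $0<\lambda\le\Lambda$ and $0<r_*\le R_*$. The kernels considered by Fazly and Sire in \cite{fs} either have finite range,
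\begin{equation}\label{finite}
\lambda|z|^{-2-\alpha}\one_{\{|z|\le r_*\}}\le K(z)\le\Lambda|z|^{-2-\alpha}\one_{\{|z|\le R_*\}},
\end{equation}
or decay at infinity,
\begin{equation}\label{decay}
\lambda\le|z|^{2+\alpha}K(z)\le\Lambda\quad\text{for }|z|\le R_*,
\qquad
\int_{r<|z|<2r}K(z)\,dz\le Cr^{-\theta}\quad\text{for }r>R_*,
\end{equation}
with $\theta>\beta+1$. We only need that, for some $r_*>0$,
\begin{equation}\label{K}
K>0\ \text{ a.e. in }B_{r_*}
\qquad\text{and}\qquad
\int_{\RR^2}\min\{|z|^\beta,|z|^2\}K(z)\,dz<\infty .
\end{equation}
Condition \eqref{K} follows from \eqref{finite}, and also from \eqref{decay} as soon as $\theta>2$. Indeed, the integral converges at the origin because $\beta>\alpha$, and the dyadic annuli at infinity contribute at most $C\sum_{j\ge0}2^{j(2-\theta)}$.

Throughout, $\delta w$ stands for $w(x)-w(y)$. Integrals with no indicated domain are taken over $\RR^2$ or $\RR^2\times\RR^2$. Given $u$, we set
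\begin{equation}\label{J}
J(x,y):=\Phi''(\delta u)K(x-y),
\qquad
L_\Phi[w](x):=\lim_{\rho\to0}\int_{|x-y|>\rho}J(x,y)\,\delta w\,dy .
\end{equation}
Thus $L_\Phi$ is the linearization of $T_\Phi$ at $u$. Stability means that $L_\Phi[\phi]=f'(u)\phi$ has a positive solution. We read both equations in the usual integrated form, which comes from multiplying by a test function and symmetrizing in $x$ and $y$.

\begin{dfn}\label{stable}
A \emph{bounded solution} of \eqref{main} is a function $u\in C^2(\RR^2)$, with $u$ and $\nabla u$ bounded, such that
\begin{equation}\label{weak}
\frac12\iint\Phi'(\delta u)\,\delta\zeta\,K(x-y)=\int f(u)\zeta
\quad\text{for all }\zeta\in C^1_c(\RR^2).
\end{equation}
It is \emph{stable} if there is a positive $\phi\in C^1(\RR^2)$ such that
\begin{equation}\label{weakphi}
\frac12\iint J\,\delta\phi\,\delta\zeta=\int f'(u)\phi\zeta
\quad\text{for all }\zeta\in C^1_c(\RR^2).
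\end{equation}
The double integrals are understood to converge absolutely.
\end{dfn}

These regularity conventions are left implicit in the statement of \cite[Theorem 3.1]{fs}, but they are the ones used in its proof. That proof uses $\|\nabla u\|_\infty<\infty$, a bound assumed explicitly in \cite{fg}, and it applies the integrated form to $\phi$ and $\partial_{x_i}u$ as $C^1$ functions. Remark \ref{rough} shows how to work with one derivative less.

The motivation is De Giorgi's conjecture \cite{dg} that bounded monotone solutions of the Allen--Cahn equation are one-dimensional in dimensions $n\le8$. Its planar case is due to Ghoussoub and Gui \cite{gg}, who used a linear Liouville theorem of Berestycki, Caffarelli and Nirenberg \cite{bcn}. The three-dimensional case is due to Ambrosio and Cabr\'e \cite{ac}. For the fractional Laplacian in the plane, see \cite{cs} by Cabr\'e and Sire and \cite{sv} by Sire and Valdinoci. Linear operators with truncated or decaying kernels were treated by Hamel, Ros-Oton, Sire and Valdinoci \cite{hrsv} and by Fazly and Gui \cite{fg}. Minimizers of nonlinear energies were treated by Bucur \cite{bucur}.

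For \eqref{main}, two proofs of one-dimensional symmetry are given in \cite{fs}. The first, like that of \cite{fg}, derives a stability inequality and then a Poincar\'e inequality, and estimates a cutoff function on four separate regions. The second follows \cite{hrsv} and studies $\sigma=v/\phi$, where $v$ is a derivative of $u$. There the Cauchy--Schwarz inequality produces the weight $[\sigma(x)+\sigma(y)]^2\phi(x)\phi(y)$, and a Harnack inequality for $\phi$ is assumed in order to bound it.

We use the same quotient and the same two test functions as \cite[Lemma 2.1]{hrsv}, but we complete the square exactly. The weight is then
\[
\sigma(x)\sigma(y)\phi(x)\phi(y)=v(x)v(y),
\]
which is bounded whatever $\phi$ may be. The identity that does this is the known ground state representation; see Frank, Lieb and Seiringer \cite{fls} and Keller, Pinchover and Pogorzelski \cite{kpp}. Combining it with cutoffs of small energy is the idea behind Pinchover's Liouville comparison principle \cite{p}. The version of that principle on graphs, by Das, Keller and Pinchover \cite[Theorem 2.1]{dkp}, is the closest precedent for Theorem \ref{liouville} below. The logarithmic cutoff is classical. Our contribution is to bring this idea to \eqref{main}, in a form that needs neither criticality theory nor a lower bound on $J$. No result from these works is used in the proofs.

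The article is arranged as follows. Section \ref{SecLio} contains the identity and a linear Liouville theorem. Section \ref{SecOne} deduces the symmetry theorem, and Section \ref{SecSum} extends it to sums of operators.

\section{A Liouville theorem for the linearized equation}\label{SecLio}

The argument rests on the following identity, in which $w$ may change sign.

\begin{lemma}\label{identity}
For any real functions $w$ and $g$,
\[
\delta w\;\delta(wg^2)=[\delta(wg)]^2-w(x)w(y)\,[\delta g]^2 .
\]
\end{lemma}

\begin{proof}
Both sides equal $w^2(x)g^2(x)+w^2(y)g^2(y)-w(x)w(y)[g^2(x)+g^2(y)]$.
\end{proof}

We now compare a bounded solution of a linear equation with a positive one. In the next theorem $J$ need not have the form \eqref{J}.

\begin{thm}\label{liouville}
Let $V$ be continuous on $\RR^2$, and let $J$ be measurable with
\[
0\le J(x,y)\le k(x-y),\qquad M:=\int|z|^2k(z)\,dz<\infty .
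\]
Suppose that $w=v$ and $w=\phi$ are two $C^1$ solutions of
\begin{equation}\label{linear}
\frac12\iint J\,\delta w\,\delta\zeta=\int Vw\zeta\quad\text{for all }\zeta\in C_c^1(\RR^2),
\end{equation}
with absolutely convergent integrals. If $v$ is bounded and $\phi>0$, then $\sigma:=v/\phi$ satisfies $J\,\delta\sigma=0$ a.e.\ in $\RR^2\times\RR^2$.
\end{thm}

\begin{proof}
Let $\eta\in C_c^1(\RR^2)$. Test the equation for $v$ with $v\eta^2$, and the equation for $\phi$ with $\phi(\sigma\eta)^2$. Both right-hand sides equal $\int Vv^2\eta^2$. Apply Lemma \ref{identity} with $(w,g)=(v,\eta)$ and with $(w,g)=(\phi,\sigma\eta)$. In both cases $wg=v\eta$, so the terms $[\delta(v\eta)]^2$ cancel upon subtraction, and
\[
\iint J\Big\{\phi(x)\phi(y)[\delta(\sigma\eta)]^2-v(x)v(y)[\delta\eta]^2\Big\}=0 .
\]
The standard bound $\|\eta(\cdot+z)-\eta\|_{L^2}\le|z|\,\|\nabla\eta\|_{L^2}$ gives $\iint J[\delta\eta]^2\le M\int|\nabla\eta|^2$. Hence
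\begin{equation}\label{key}
\iint J\,\phi(x)\phi(y)[\delta(\sigma\eta)]^2
=\iint J\,v(x)v(y)[\delta\eta]^2
\le M\|v\|_\infty^2\int|\nabla\eta|^2 .
\end{equation}
Fix $\chi\in C^1(\RR)$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Take $\eta_\varepsilon(x)=\chi(\varepsilon\log|x|)$, with $\eta_\varepsilon(0)=1$. As $\varepsilon\downarrow0$, we have $\eta_\varepsilon\to1$ pointwise and
\[
\int|\nabla\eta_\varepsilon|^2=2\pi\varepsilon\int_0^1\chi'(s)^2\,ds\longrightarrow0 .
\]
Fatou's lemma in \eqref{key} yields $\iint J\,\phi(x)\phi(y)[\delta\sigma]^2=0$.
\end{proof}

\section{One-dimensional symmetry: via the Liouville theorem}\label{SecOne}

We come to the main result. Since $\beta+1>2$, it contains \cite[Theorem 3.1]{fs}.

\begin{thm}\label{Thmain}
Assume \eqref{Phi} and \eqref{K}; in particular, $K$ may satisfy \eqref{finite}, or \eqref{decay} with $\theta>2$. Then every bounded stable solution $u$ of \eqref{main} is one-dimensional. More precisely, $\nabla u=\phi\,a$ for a constant vector $a\in\RR^2$.
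\end{thm}

\begin{proof}
Let $J$ be given by \eqref{J}, and put $m(z)=\min\{1,|z|\}$. Since $u$ and $\nabla u$ are bounded, $|\delta u|\le Cm(x-y)$. By \eqref{Phi},
\[
0\le J(x,y)\le k(x-y),\qquad k:=Cm^{\beta-2}K,
\]
and $\int|z|^2k(z)\,dz<\infty$ by \eqref{K}.

Fix a unit vector $e$ and set $v=\partial_eu$. The translates $u_t=u(\cdot+te)$ satisfy \eqref{weak}, and we differentiate this equation at $t=0$. To justify this, let $S$ be the support of $\zeta$ and $0<|t|\le1$. Since $v$ is bounded and locally Lipschitz, $|\delta u_t-\delta u|\le C|t|\,m(x-y)$ whenever $x$ or $y$ lies in $S$. Therefore
\[
\Big|\frac{\Phi'(\delta u_t)-\Phi'(\delta u)}{t}\,\delta\zeta\Big|\,K(x-y)
\le C\,(m^\beta K)(x-y)\,[\one_S(x)+\one_S(y)],
\]
which is integrable by \eqref{K}. By dominated convergence, $v$ solves \eqref{linear} with $V=f'(u)$, as does $\phi$.

Theorem \ref{liouville} now applies to the continuous function $\sigma=v/\phi$. As $J>0$ a.e.\ on the open set $\{|x-y|<r_*,\ u(x)\ne u(y)\}$, we obtain
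\begin{equation}\label{link}
\sigma(x)=\sigma(y)\quad\text{whenever }|x-y|<r_*\text{ and }u(x)\ne u(y).
\end{equation}
Let $B$ be an open disc of diameter $r_*$. If $u$ is constant on $B$, then $\sigma=0$ on $B$. Otherwise $u$ takes infinitely many values on $B$. Given $x,y\in B$, we can then choose $z\in B$ with $u(z)\notin\{u(x),u(y)\}$, and \eqref{link} gives $\sigma(x)=\sigma(z)=\sigma(y)$. So $\sigma$ is locally constant, and hence constant.

Taking for $e$ the two coordinate vectors, we find $\nabla u=\phi\,a$. Thus $u$ is a function of $a\cdot x$ alone.
\end{proof}

The proof is complete. We close the section with a variant for less regular solutions.

\begin{rem}\label{rough}
The theorem also holds when $u$ is only $C^1$, still with $u$ and $\nabla u$ bounded and satisfying \eqref{weak}, and $\phi>0$ is only continuous. In this case we read $L_\Phi[\phi]=f'(u)\phi$ as follows: the truncated integrals $\int_{|x-y|>\rho}J|\delta\phi|\,dy$ are locally integrable in $x$, and the limit in \eqref{J} holds in $L^1_{\rm loc}$.

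Multiply the truncated integral in \eqref{J} by $\phi(\sigma\eta)^2$, symmetrize, and use Lemma \ref{identity}. Monotone convergence as $\rho\to0$ gives, with values in $[0,\infty]$,
\begin{equation}\label{gs}
\iint J\,\phi(x)\phi(y)[\delta(\sigma\eta)]^2=\iint J[\delta(v\eta)]^2-2\int f'(u)v^2\eta^2 .
\end{equation}
The difference quotient $v_t=(u_t-u)/t$ is a $C^1$ solution of \eqref{linear} with coefficients
\[
J_t=K(x-y)\int_0^1\Phi''(\delta u+st\,\delta v_t)\,ds\le k(x-y),
\qquad
V_t=\int_0^1f'(u+stv_t)\,ds .
\]
Testing with $v_t\eta^2$ and using Lemma \ref{identity}, we get
\[
\iint J_t[\delta(v_t\eta)]^2-2\int V_tv_t^2\eta^2
=\iint J_t\,v_t(x)v_t(y)[\delta\eta]^2
\le M\|\nabla u\|_\infty^2\int|\nabla\eta|^2 .
\]
As $t\to0$, we have $J_t\to J$ pointwise, while $v_t\to v$ and $V_t\to f'(u)$ locally uniformly. By Fatou's lemma, \eqref{gs} is at most $M\|\nabla u\|_\infty^2\int|\nabla\eta|^2$. This replaces \eqref{key}, and the rest of the proof is unchanged.
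\end{rem}

\section{Sum of nonlocal operators}\label{SecSum}

Finally, consider the equation
\begin{equation}\label{sum}
\sum_{i=1}^N T^i_{\Phi_i}[u]=f(u)\quad\text{in }\RR^2,
\end{equation}
where $T^i_{\Phi_i}$ is the operator in \eqref{main} built from $\Phi_i$ and $K_i$. Bounded and stable solutions are defined by summing the left-hand sides of \eqref{weak} and \eqref{weakphi} over $i$. The following result contains \cite[Theorem 6.2]{fs}.

\begin{thm}
Suppose that each pair $(\Phi_i,K_i)$ satisfies \eqref{Phi} and \eqref{K} with some exponent $\beta_i\ge2$. Then every bounded stable solution of \eqref{sum} is one-dimensional.
\end{thm}

\begin{proof}
Repeat the proof of Theorem \ref{Thmain} with
\[
J=\sum_{i=1}^N\Phi_i''(\delta u)K_i(x-y),\qquad k=C\sum_{i=1}^N m^{\beta_i-2}K_i .
\]
The bound on $J$ and the differentiation hold term by term. The first term of $J$ alone gives the positivity needed for \eqref{link}.
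\end{proof}

\begin{thebibliography}{99}

\bibitem{ac} L. Ambrosio and X. Cabr\'e, \emph{Entire solutions of semilinear elliptic equations in $\RR^3$ and a conjecture of De Giorgi}, J. Amer. Math. Soc. 13 (2000), 725--739.

\bibitem{bcn} H. Berestycki, L. Caffarelli and L. Nirenberg, \emph{Further qualitative properties for elliptic equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997), 69--94.

\bibitem{bucur} C. Bucur, \emph{A symmetry result in $\RR^2$ for global minimizers of a general type of nonlocal energy}, arXiv:1708.04924.

\bibitem{cs} X. Cabr\'e and Y. Sire, \emph{Nonlinear equations for fractional Laplacians II: existence, uniqueness, and qualitative properties of solutions}, Trans. Amer. Math. Soc. 367 (2015), 911--941.

\bibitem{dkp} U. Das, M. Keller and Y. Pinchover, \emph{On Landis' conjecture for positive Schr\"odinger operators on graphs}, arXiv:2408.02149.

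\bibitem{dg} E. De Giorgi, \emph{Convergence problems for functionals and operators}, Proc. Int. Meeting on Recent Methods in Nonlinear Analysis (Rome, 1978), Pitagora, Bologna, 1979, 131--188.

\bibitem{fg} M. Fazly and C. Gui, \emph{On nonlocal systems with jump processes of finite range and with decays}, arXiv:1807.06187.

\bibitem{fs} M. Fazly and Y. Sire, \emph{Symmetry properties for solutions of nonlocal equations involving nonlinear operators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 523--543; arXiv:1807.06189.

\bibitem{fls} R. L. Frank, E. H. Lieb and R. Seiringer, \emph{Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators}, J. Amer. Math. Soc. 21 (2008), 925--950.

\bibitem{gg} N. Ghoussoub and C. Gui, \emph{On a conjecture of De Giorgi and some related problems}, Math. Ann. 311 (1998), 481--491.

\bibitem{hrsv} F. Hamel, X. Ros-Oton, Y. Sire and E. Valdinoci, \emph{A one-dimensional symmetry result for a class of nonlocal semilinear equations in the plane}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 469--482.

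\bibitem{kpp} M. Keller, Y. Pinchover and F. Pogorzelski, \emph{Criticality theory for Schr\"odinger operators on graphs}, J. Spectr. Theory 10 (2020), 73--114.

\bibitem{p} Y. Pinchover, \emph{A Liouville-type theorem for Schr\"odinger operators}, Comm. Math. Phys. 272 (2007), 75--84.

\bibitem{sv} Y. Sire and E. Valdinoci, \emph{Fractional Laplacian phase transitions and boundary reactions: a geometric inequality and a symmetry result}, J. Funct. Anal. 256 (2009), 1842--1864.

\end{thebibliography}

\end{document}
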